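\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{outline}{Outline of the paper}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hol}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\def\phi{\varphi}

\begin{document}

\title{The patch problem for the Vlasov-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine whether the boundary of a convex phase-space patch stays analytic for a short time under the Vlasov-Poisson flow in $\R^d$. The answer depends on the parity of $d$. In even dimension, an analytic uniformly convex patch keeps an analytic boundary. In odd dimension, every uniformly convex patch, as well as a generic one, immediately loses all H\"older regularity above the order $d+4$. In every dimension there are non-convex analytic patches which immediately lose smoothness, so Chemin's theorem on vortex patches has no counterpart for this system. More generally, for data $a\phi_+^{\kappa}$ with $\phi$ concave in the velocity and with bounded spatial density, analyticity propagates if and only if $\kappa+d/2$ is an integer. As a limiting case, we construct measure solutions carried by analytic hypersurfaces of phase space.
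\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical context}
This article concerns the regularity of the boundary of the support of solutions to the \emph{Vlasov-Poisson system}
\begin{equation}\label{VP}
\begin{cases}
\partial_t f+v\cdot\nabla_x f+E\cdot\nabla_v f=0,\\
E=\sigma K*\rho,\qquad \rho(t,x)=\int_{\R^d}f(t,x,v)\,dv,\\
f(0)=f_0,
\end{cases}
\qquad K(x):=\frac{x}{|S^{d-1}|\,|x|^d},
\end{equation}
where $x,v\in\R^d$ and $d\geq1$. The sign $\sigma=1$ describes charged particles, and $\sigma=-1$ describes gravitating matter.

The characteristic flow preserves volume, so a \emph{patch} $f_0=\one_{\Omega_0}$ evolves into a patch $\one_{\Omega_t}$. These solutions are called waterbags in plasma and accelerator physics \cite{BR,Re}, and they describe Fermi gases at zero temperature. For bounded $\Omega_0$ and $d=3$, they exist globally and are unique by the results of Lions and Perthame \cite{LP} and Loeper \cite{Lo}. The field given by this theory is log-Lipschitz, which does not even yield a $C^1$ boundary.

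The same situation arises for vortex patches of the 2D Euler system. There, Chemin \cite{Ch} proved that a smooth boundary stays smooth, and Bertozzi and Constantin \cite{BC} found another proof. The \emph{patch problem} for \eqref{VP} asks whether $\partial\Omega_t$ keeps the regularity of $\partial\Omega_0$. It was studied for $d=1$ by Dziurzynski \cite{Dz}, who identified the folding of the boundary as a source of loss of smoothness. Later work on one-dimensional waterbags, such as \cite{Bs,FR}, deals with layers bounded by graphs over the position variable. To our knowledge, the problem has not been answered for $d\geq2$, even for a ball and a short time.

The new difficulty is that the field depends only on the projection of $\Omega_t$ to the position space. The projection of a compact boundary always has critical points, so the density is singular however smooth the patch is. In particular, the theory of analytic solutions of Benachour \cite{Be} does not apply. Neither does the analytic multiphase theory of Grenier \cite{Gr}, see also \cite{Ba}, which allows measures in $v$ but requires every phase to be analytic in $x$.

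Two related families of data have the same difficulty. Polytropic galaxies behave like a power of the distance to the boundary of their support \cite{BT}. The beams of Kapchinskij and Vladimirskij \cite{KV} are measures carried by an ellipsoid of $\R^4$. For measures, existence of weak solutions is known when $d=1$ \cite{ZM}, but there is no general existence theory when $d\geq 2$. We treat the three families together, and we find that one arithmetic condition decides whether analyticity propagates.

\subsection{The main results}
By a \emph{solution} on $[0,T]$ we mean a weakly continuous curve of nonnegative measures, supported in a fixed compact set, which has $\rho\in L^\infty$ and satisfies \eqref{VP} in the sense of distributions. Its field is continuous, and log-Lipschitz in $x$. Hence $f(t)$ is the image of $f_0$ under the characteristic flow. There is at most one solution for each datum, by \cite{Lo}; the argument given there for $d=3$ works in every dimension.

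We fix $\kappa\geq-1$ and set
\[
\chi_\kappa(\tau):=\frac{\tau_+^\kappa}{\Gamma(\kappa+1)}\quad(\kappa>-1),\qquad \chi_{-1}:=\delta_0,\qquad n:=\kappa+\frac d2 .
\]
We assume $n\geq0$ and consider distributions of the form $a\chi_\kappa(\phi)$. Patches correspond to $\kappa=0$ and $a=1$, and measures on a hypersurface to $\kappa=-1$. When $d=3$, the number $n$ is the usual polytropic index.

\begin{definition}[Admissible data]\label{admissible}
Let $U\subset\R^d$ be a bounded open set, and let $\mathcal Q=\overline U\times\overline B_R$. A pair $(\phi_0,a_0)$ of real-analytic functions near $\mathcal Q$ is \emph{admissible} if
\begin{enumerate}
\item $a_0>0$ and $\nabla_v^2\phi_0$ is negative definite on $\mathcal Q$;
\item $\phi_0<0$ on $\partial\mathcal Q$, and $\{\phi_0>0\}\cap\mathcal Q$ is not empty;
\item $\nabla_{x,v}\phi_0\neq0$ on $\{\phi_0=0\}\cap\mathcal Q$.
\end{enumerate}
The associated datum is $f_0=a_0\chi_\kappa(\phi_0)$, extended by zero outside $\mathcal Q$.
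\end{definition}

\begin{theorem}[Propagation of analytic regularity]\label{propagation}
Suppose that $n$ is an integer, and let $(\phi_0,a_0)$ be admissible. Then there exist $T>0$, an open set $\mathcal O\subset\R^{1+2d}$, and real-analytic functions $\phi$ and $a>0$ on $\mathcal O$ with the following properties. The set $\{\phi\geq0,\ 0\leq t\leq T\}$ is compact, $\nabla_{x,v}\phi\neq0$ on $\{\phi=0\}$, and
\[
f=a\chi_\kappa(\phi),
\]
extended by zero, is the solution of \eqref{VP} on $[0,T]$ with datum $f_0$. Moreover, the support of $\rho(t)$ has an analytic boundary, and the restrictions of $\rho$ and $E$ to its interior extend analytically across this boundary.
\end{theorem}

No smallness is assumed. For $d=2$ and $\kappa=-1$, the theorem constructs beams of Kapchinskij-Vladimirskij type with any admissible shape and surface density. This can be compared with the local existence of analytic vortex sheets \cite{SSBF}. For $d=3$, it covers the exponents $\kappa=-\frac12,\frac12,\frac32,\dots$

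The converse holds in finite regularity. We write $\Hol^s=C^{k,\alpha}$, where $s=k+\alpha$ and $0<\alpha\leq1$. Thus $\Hol^7=C^{6,1}$.

\begin{definition}[Regular solutions and folds]\label{folds}
Let $s>2$. A solution is \emph{of class $\Hol^s$} on $[0,T]$ if $f=a\chi_\kappa(\phi)$, where
\begin{enumerate}
\item $\phi$ and $a>0$ are continuous on $[0,T]\times\R^{2d}$;
\item $\phi(t)$ is bounded in $\Hol^s$ and $a(t)$ is bounded in $\Hol^1$, uniformly in $t$;
\item $\{\phi\geq0\}$ is compact, and $\nabla_{x,v}\phi\neq0$ on $\{\phi=0\}$.
\end{enumerate}
A zero $(x_0,v_0)$ of $\phi(0)$ is a \emph{fold} if $\nabla_v\phi=0$ and $\nabla_v^2\phi$ is negative definite there. The fold is \emph{exposed} if $\phi(0,x_0,v)<0$ for all $v\neq v_0$. It is \emph{covered} if $\phi(0,x_0,\cdot)$ has other zeros, and $\nabla_v\phi\neq0$ at all of them.
\end{definition}

\begin{theorem}[Loss of regularity]\label{loss}
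Let $f$ be a solution of class $\Hol^s$ on some interval $[0,T]$ with $T>0$.
\begin{enumerate}
\item[(a)] If $n$ is not an integer and $\phi(0)$ has an exposed fold, then $s\leq2n+4$.
\item[(b)] If $f$ is a patch and $\phi(0)$ has a covered fold, then $s\leq\max\{4,\frac d2+2\}$.
\end{enumerate}
\end{theorem}

Admissible data have an exposed fold over each boundary point of their spatial support. Therefore, the conclusion of Theorem \ref{propagation} fails for every admissible datum when $n$ is not an integer. For patches, we obtain the following result.

\begin{theorem}[The patch problem]\label{patches}
Let $f_0=\one_{\Omega_0}$, where $\Omega_0\subset\R^{2d}$ is a bounded open set with $C^2$ boundary.
\begin{enumerate}
\item[(i)] Let $d$ be even, and let $\Omega_0$ be uniformly convex with analytic boundary. Then $\partial\Omega_t$ is analytic, and depends analytically on $t$, on some interval $[0,T]$ with $T>0$.
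\item[(ii)] Let $d$ be odd, and suppose that the maximum of $x_1$ on $\partial\Omega_0$ is attained at a single point and is nondegenerate. If $s>d+4$, then the solution is not of class $\Hol^s$ on any interval $[0,T]$. For $d=3$ and $\sigma=-1$, there is a steady patch of class $\Hol^{7}$ which satisfies this hypothesis.
\item[(iii)] In every dimension, there is a union $\Omega_0$ of two disjoint balls whose solution is not of class $\Hol^s$ on any interval $[0,T]$, for any $s>\max\{4,\frac d2+2\}$.
\end{enumerate}
\end{theorem}

The hypothesis in (ii) holds for every uniformly convex set, and it is open and dense in the $C^2$ topology.

\begin{remark}
Near an exposed fold, $\rho$ behaves like the $n$-th power of the distance to the boundary of its support. When $n$ is an integer, the field seen by the particles has a smooth continuation, even though the true field is not smooth across that boundary. The influence of the parity of the dimension on volumes of this kind is classical, see \cite{AV}. Our main task is to estimate the continuation without any loss in the radius of analyticity.
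\end{remark}

\begin{remark}
Theorem \ref{propagation} is local in time and requires analytic data. We do not prove that a convex $C^\infty$ patch stays $C^\infty$ in even dimension. The steady patch in (ii) shows that the exponent in Theorem \ref{loss}(a) cannot be lowered for three-dimensional gravitating patches, but we do not prove that every smooth convex patch keeps the regularity $\Hol^{d+4}$.
\end{remark}

\begin{outline}
Section \ref{preliminaries} introduces coordinates attached to the support, the analytic spaces, and some basic lemmata. Section \ref{section_field} contains the analytic estimate for the force field. Theorems \ref{propagation} and \ref{loss} are proved in Sections \ref{section_propagation} and \ref{section_loss}, and they are applied to patches in Section \ref{section_patches}.
\end{outline}

\section{Preliminaries}\label{preliminaries}
We first rewrite \eqref{VP} on a fixed domain and recall the abstract theorem used to solve it. Then we define the function spaces and collect three lemmata.

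\subsection{Vlasov-Poisson on a fixed domain}
For admissible data, set
\[
m_0(x):=\max_{|v|\leq R}\phi_0(x,v),\qquad D:=\{x\in U: m_0(x)>0\}.
\]
Near $\{m_0\geq0\}$, the maximum is attained at a unique interior point and is nondegenerate. Hence $m_0$ is analytic there, and $\nabla m_0=\nabla_x\phi_0\neq0$ on $\{m_0=0\}$. It follows that $\overline D=\{m_0\geq0\}$ is a compact subset of $U$ with analytic boundary.

We look for $\phi$ and $a$ which are transported by the flow. Let $u$ be the point where $\phi(t,x,\cdot)$ is maximal, and let $\psi(t,y)=y+w(t,y)$ be the flow of $u$. Write
\[
J:=\nabla_y\psi,\qquad (\Phi,A)(t,y,v):=(\phi,a)(t,\psi(t,y),v),\qquad r(t,y):=\rho(t,\psi(t,y)).
\]
Formally, the spatial support is $\psi(t,\overline D)$, and \eqref{VP} becomes
\begin{equation}\label{fixed}
\partial_tw=u,\qquad \Big(\partial_t+\big(J^{-1}(v-u)\big)\cdot\nabla_y+\sigma\E[w,r]\cdot\nabla_v\Big)(\Phi,A)=0,
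\end{equation}
where
\begin{equation}\label{field}
\E[w,r](y):=\int_D K\big(\psi(y)-\psi(y')\big)\,r(y')\det J(y')\,dy' .
\end{equation}
For complex arguments with $\operatorname{Re}(z\cdot z)>0$, we set $K(z)=|S^{d-1}|^{-1}(z\cdot z)^{-d/2}z$, using the principal branch.

\subsection{Local existence}
We use the holomorphic form of the abstract Cauchy-Kovalevskaya theorem of Nirenberg \cite{Nr} and Nishida \cite{Ni}.

\begin{proposition}[Abstract Cauchy-Kovalevskaya theorem]\label{CK}
Let $\mathcal X_\lambda$, $0<\lambda\leq\lambda_0$, be complex Banach spaces such that $\mathcal X_{\lambda'}\subset\mathcal X_\lambda$ and $\|\cdot\|_\lambda\leq\|\cdot\|_{\lambda'}$ for $\lambda<\lambda'$. Suppose that, for all $\lambda<\lambda'$, the map $\mathcal F$ is holomorphic from $\{\|X\|_{\lambda'}<2\varepsilon\}$ to $\mathcal X_\lambda$ and satisfies
\[
\|\mathcal F(X)\|_\lambda\leq\frac{C}{\lambda'-\lambda}.
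\]
Then, for some $c>0$, the problem $\dot X=\mathcal F(X)$, $X(0)=0$, has a unique solution which, for every $\lambda<\lambda_0$, is holomorphic on $\{|t|<c(\lambda_0-\lambda)\}$ with values in $\{\|X\|_\lambda<\varepsilon\}$.
\end{proposition}

The Lipschitz bound assumed in \cite{Ni} follows, on the ball of radius $\varepsilon$, from Cauchy's estimate.

\subsection{Analytic spaces}
Let $Z_1,\dots,Z_N$ be the vector fields
\[
m_0\,\partial_i\quad(1\leq i\leq d),\qquad \partial_im_0\,\partial_j-\partial_jm_0\,\partial_i\quad(1\leq i<j\leq d).
\]
They are analytic near $\overline D$ and tangent to $\partial D$. They span $\R^d$ at every point of $D$, and they span the tangent space of $\partial D$ at every boundary point. For small $\zeta\in\C^N$, let $\gamma_\zeta$ be the time-one flow of $\sum_k\zeta_kZ_k$. On a fixed neighborhood of $\overline D$, the map $\gamma_\zeta-\mathrm{id}$ is $O(|\zeta|)$ in $C^1$, and $\partial_{\zeta_k}\gamma_\zeta=Z_k+O(|\zeta|)$. For real $\zeta$, the map $\gamma_\zeta$ is a diffeomorphism of $\overline D$.

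Given $L\geq1$ and a small $\lambda>0$, set
\[
\mathcal P_\lambda:=\{(\zeta,\eta)\in\C^N\times\C^d:\ |\zeta|+L|\eta|<\lambda\}.
\]

\begin{definition}[Analytic spaces on $\overline D$]
Let $Y$ be a complex Banach space. A real-analytic function $g:\overline D\to Y$ belongs to $\A_\lambda(Y)$ if, for every $y\in\overline D$, the germ of $(\zeta,\eta)\mapsto g(\gamma_\zeta(y)+\eta)$ at the origin extends to a holomorphic function $g^y$ on $\mathcal P_\lambda$, and
\[
\|g\|_\lambda:=\sup_{y\in\overline D}\ \sup_{\mathcal P_\lambda}|g^y|<\infty .
\]
We omit $Y$ when it is finite dimensional. We denote by $\A^1_\lambda$ the space with norm $\|g\|_{1,\lambda}:=\|g\|_\lambda+\|\nabla g\|_\lambda$.
\end{definition}

Measuring analyticity up to a boundary by tangential vector fields goes back to Komatsu \cite{Ko}. Cauchy's estimates in $\eta$ show that the elements of $\A_\lambda(Y)$ extend holomorphically to a fixed complex neighborhood of $\overline D$, and that $\A_\lambda(Y)$ is complete. Products and compositions with holomorphic maps act pointwise on $g^y$. Since $(\partial_ig)^y=\partial_{\eta_i}g^y$, we have
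\begin{equation}\label{cauchy}
\|\partial_ig\|_\lambda\leq\frac{L}{\lambda'-\lambda}\|g\|_{\lambda'}\qquad(\lambda<\lambda').
\end{equation}
Finally, $g^y$ depends continuously on $y$ by Vitali's theorem, and $g^y(\zeta,0)=g(\gamma_\zeta(y))$ for all real $\zeta$ with $|\zeta|<\lambda$.

The following estimate is the core of the proof of Theorem \ref{propagation}. Note that the same $\lambda$ appears on both sides.

\begin{proposition}[Analytic estimate for the force field]\label{field_estimate}
There exist $L\geq1$, $\lambda_*,\varepsilon_*\in(0,1)$ and $C>0$, depending only on $m_0$, such that the following holds for $0<\lambda\leq\lambda_*$. The map $(w,r)\mapsto\E[w,r]$ is holomorphic from $\{\|w\|_{1,\lambda}<\varepsilon_*\}\times\A_\lambda$ to $\A_\lambda$, and
\[
\|\E[w,r]\|_\lambda\leq C\|r\|_\lambda .
\]
\end{proposition}

The proof is given in Section \ref{section_field}.

\subsection{Toolbox}
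The first two lemmata describe the integration in the velocity variable.

\begin{lemma}[Velocity integrals]\label{morse}
Let $B\subset\R^d$ be a ball, let $A$ be positive and Lipschitz on $\overline B$, and let $\Phi\in C^4(\overline B)$. Suppose that $\nabla^2\Phi$ is negative definite, that $\Phi<0$ on $\partial B$, and that $\Phi$ attains its maximum $m$ at $u\in B$. Then there is a positive even function $\Theta(\xi)$, defined for $\xi^2<m-\max_{\partial B}\Phi$, such that, if $m>0$,
\begin{equation}\label{morse_formula}
\int_BA\chi_\kappa(\Phi)\,dv=m^n\int_0^\infty\chi_\kappa(1-\tau^2)\,\Theta(\tau\sqrt m)\,\tau^{d-1}d\tau .
\end{equation}
If $\Phi$ and $A$ depend on a parameter $x$, with the same regularity jointly in $(x,v)$, then $\Theta$ is locally Lipschitz in $(x,\xi)$.
\end{lemma}

\begin{proof}
For $\omega\in S^{d-1}$ and real $p$, write $\Phi(u+p\omega)=m-p^2q(p,\omega)$, where
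\[
q(p,\omega)=-\int_0^1(1-\tau)\nabla^2\Phi(u+\tau p\omega)[\omega,\omega]\,d\tau>0 .
\]
By concavity, $p\mapsto\xi=p\sqrt q$ has positive derivative. Its inverse $P(\xi,\omega)$ satisfies $P(-\xi,-\omega)=-P(\xi,\omega)$. Hence
\begin{equation}\label{theta}
\Theta(\xi):=\int_{S^{d-1}}A(u+P\omega)\,(P/\xi)^{d-1}\,\partial_\xi P\,d\omega
\end{equation}
is positive and even. In polar coordinates centered at $u$, the integral in the statement equals $\int_0^\infty\chi_\kappa(m-\xi^2)\Theta(\xi)\xi^{d-1}d\xi$. The homogeneity of $\chi_\kappa$ gives \eqref{morse_formula}. In the presence of a parameter, $q$ and $P$ are $C^2$, so the integrand in \eqref{theta} is Lipschitz.
\end{proof}

We write $H^\infty(\mathcal V)$ for the space of bounded holomorphic functions on $\mathcal V$.

\begin{lemma}[Holomorphic dependence]\label{functionals}
Let $(\phi_0,a_0)$ be admissible and holomorphic near $\overline D\times\overline{\mathcal V}$, where $\mathcal V\subset\C^d$ is a bounded convex open neighborhood of $\overline B_R$. Let
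\[
\mathcal K:=\{(\phi_0,a_0)(y,\cdot):y\in\overline D\}\subset H^\infty(\mathcal V)^2 .
\]
For some $\varepsilon_1>0$, there are bounded holomorphic maps $\mathcal U,\mathcal M,\mathcal R$ on the $\varepsilon_1$-neighborhood of $\mathcal K$ with the following property. If $(\Phi,A)$ is real on $B_R$, then it satisfies the hypotheses of Lemma \ref{morse} on $B_R$ with $u=\mathcal U$ and $m=\mathcal M$, and the integral \eqref{morse_formula} equals $\mathcal M^n\mathcal R$ whenever $\mathcal M>0$.
\end{lemma}

\begin{proof}
We work near a point of $\mathcal K$, whose maximum value is $m_0(y)\geq0$. The implicit function theorem gives a critical point $\mathcal U$ which is holomorphic in $\Phi$, and we set $\mathcal M=\Phi(\mathcal U)$.

At the chosen point of $\mathcal K$, the map $p\mapsto p\sqrt q$ has positive derivative on the real segment which it sends onto $I=[-\sqrt{m_0(y)},\sqrt{m_0(y)}]$. Hence it is biholomorphic near that segment. This persists for nearby complex $\Phi$, uniformly in $\omega$. Therefore \eqref{theta} defines an even holomorphic function on a complex neighborhood of $I$, depending holomorphically on $(\Phi,A)$. It is a holomorphic function of $\xi^2$, so
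\[
\mathcal R:=\int_0^\infty\chi_\kappa(1-\tau^2)\,\Theta(\tau\sqrt{\mathcal M})\,\tau^{d-1}d\tau
\]
is holomorphic in $(\Phi,A)$, including where $\mathcal M=0$. The local constructions agree by uniqueness in the implicit function theorem. We conclude by the compactness of $\mathcal K$.
\end{proof}

The last lemma is a pointwise estimate of Calder\'on-Zygmund type \cite{CZ}.

\begin{lemma}[Pointwise expansion]\label{pointwise}
Let $p>0$ be a non-integer, and let $g$ be supported in a fixed ball, with $|g(z)|\leq|z|^p$. Then $K*g(z)$ is the sum of a polynomial of degree at most $\lfloor p\rfloor+1$, with uniformly bounded coefficients, and of a remainder $O(|z|^{p+1})$.
\end{lemma}

\begin{proof}
Subtract from $K(z-y)$ its Taylor polynomial in $z$ of degree $j=\lfloor p\rfloor+1$. Its coefficients are $O(|y|^{1-d-i})$ with $i\leq j$, so they are integrable against $g$, because $j<p+1$. The region $|y|>2|z|$ contributes at most
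\[
C|z|^{j+1}\int_{|y|>2|z|}|y|^{p-d-j}dy\leq C|z|^{p+1},
\]
because $j>p$. On $|y|\leq2|z|$, the kernel and each Taylor term separately contribute $O(|z|^{p+1})$.
\end{proof}

\section{Analytic estimate for the force field}\label{section_field}
We prove Proposition \ref{field_estimate} in three steps. A change of variables gives the extension in $\zeta$. The Poisson equation then expresses the derivatives in $\eta$ through those in $\zeta$, and we integrate the resulting system. The first step is a version of the parameter trick of \cite{An}, and the last one uses weighted norms in the manner of Nagumo \cite{Na}. We write $\E=\E[w,r]$. The constants $C$ and $C_1$ do not depend on $L$ or $\lambda$.

\begin{claim}\label{tangential}
Let $\lambda_*$ and $\varepsilon_*$ be small, and let $\|w\|_{1,\lambda}<3\varepsilon_*$. For each $y\in\overline D$, the function $\zeta\mapsto\E(\gamma_\zeta(y))$ extends holomorphically to $\{|\zeta|<\lambda\}$, where it is bounded by $C\|r\|_\lambda$. In particular, $\E$ is real-analytic in $D$.
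\end{claim}

\begin{proof}
For a path $c$ in $\overline D$ from $y'$ to $y$, we have
\[
w^y(\zeta,0)-w^{y'}(\zeta,0)=\int(\nabla w)^{c(\tau)}(\zeta,0)\,\nabla\gamma_\zeta(c(\tau))\,\dot c(\tau)\,d\tau .
\]
Indeed, this holds for real $\zeta$, and both sides are holomorphic. Nearby points of $\overline D$ are joined by paths of length $O(|y-y'|)$, while for distant points we use the bound on $\|w\|_\lambda$. Thus $\Psi_\zeta(y):=\gamma_\zeta(y)+w^y(\zeta,0)$ satisfies
\[
|\Psi_\zeta(y)-\Psi_\zeta(y')-(y-y')|\leq C(\lambda_*+\varepsilon_*)|y-y'|\leq\tfrac14|y-y'| .
\]
Consequently, $z=\Psi_\zeta(y)-\Psi_\zeta(y')$ satisfies $\operatorname{Re}(z\cdot z)\geq\frac7{16}|y-y'|^2$, and $|K(z)|\leq C|y-y'|^{1-d}$.

For real $\zeta$, the change of variables $y'\mapsto\gamma_\zeta(y')$ in \eqref{field} gives
\[
\E(\gamma_\zeta(y))=\int_DK\big(\Psi_\zeta(y)-\Psi_\zeta(y')\big)\,r^{y'}(\zeta,0)\,\det J^{y'}(\zeta,0)\,\det\nabla\gamma_\zeta(y')\,dy'.
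\]
The right-hand side is the required extension. Note that it is also holomorphic in $(w,r)$. The last assertion follows because $\zeta\mapsto\gamma_\zeta(y)$ is a submersion at $\zeta=0$ when $y\in D$.
\end{proof}

From now on, $\|w\|_{1,\lambda}<\varepsilon_*$. Fix $y\in D$ and consider the holomorphic germ
\[
F(\zeta,\eta):=\E(\gamma_\zeta(y)+\eta).
\]

\begin{claim}\label{system}
After decreasing $\lambda_*$ and $\varepsilon_*$, we have, near the origin,
\begin{equation}\label{first_order}
\nabla_\eta F=\mathcal B(\zeta,\eta)\nabla_\zeta F+b(\zeta,\eta).
\end{equation}
Here the linear map $\mathcal B$ and the matrix $b$ are holomorphic on $\mathcal P_\lambda$, with $|\mathcal B|\leq C_1$ and $|b|\leq C_1\|r\|_\lambda$.
\end{claim}

\begin{proof}
If $w$ and $r$ are real, then $\E\circ\psi^{-1}$ is the convolution of $K$ with $(r\circ\psi^{-1})\one_{\psi(D)}$. Hence
\begin{equation}\label{divcurl}
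(\nabla\E)J^{-1}\ \text{ is symmetric and has trace }r\text{ in }D.
\end{equation}
This remains true for complex $r$, by linearity. For complex $w$, apply Claim \ref{tangential} to $\operatorname{Re}w+\tau\operatorname{Im}w$ with $|\tau|<2$. The identities \eqref{divcurl} are holomorphic in $\tau$ and hold for real $\tau$, so they hold for $\tau=i$.

Consider the linear map on $d\times d$ complex matrices
\[
\mathcal L_{y,\zeta,J}\,G:=\Big(\big(G\,\partial_{\zeta_k}\gamma_\zeta(y)\big)_{k\leq N},\ GJ^{-1}-(GJ^{-1})^{T},\ \operatorname{tr}(GJ^{-1})\Big).
\]
By the chain rule and \eqref{divcurl},
\begin{equation}\label{linear_algebra}
\mathcal L_{y,\zeta,J^y(\zeta,\eta)}\nabla_\eta F=\big(\nabla_\zeta F,\,0,\,r^y(\zeta,\eta)\big).
\end{equation}
The map $\mathcal L_{y,0,I}$ is injective for every $y\in\overline D$. Indeed, a matrix in its kernel is symmetric and vanishes on the hyperplane orthogonal to some real unit vector $\nu$. It is thus a multiple of $\nu\otimes\nu$, and it is zero because its trace vanishes.

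By compactness, $\mathcal L_{y,0,I}$ has a left inverse $\mathcal S_y$ which is bounded uniformly on $\overline D$. For $|\zeta|<\lambda_*$ and $|J-I|<\varepsilon_*$, the map $(\mathcal S_y\mathcal L_{y,\zeta,J})^{-1}\mathcal S_y$ is then a uniformly bounded left inverse of $\mathcal L_{y,\zeta,J}$, holomorphic in $(\zeta,J)$. Applying it to \eqref{linear_algebra} gives \eqref{first_order}.
\end{proof}

\begin{claim}\label{normal}
If $L$ is large, then $F$ extends holomorphically to $\mathcal P_\lambda$, and $|F|\leq C\|r\|_\lambda$ there.
\end{claim}

\begin{proof}
Integrating \eqref{first_order} along rays in $\eta$, we obtain the identity of germs $F=F_0+\mathcal TF$, where
\[
F_0(\zeta,\eta):=F(\zeta,0)+\int_0^1b(\zeta,\tau\eta)\,\eta\,d\tau,\qquad \mathcal TG(\zeta,\eta):=\int_0^1(\mathcal B\nabla_\zeta G)(\zeta,\tau\eta)\,\eta\,d\tau .
\]
By the previous claims, $F_0$ is holomorphic on $\mathcal P_\lambda$ and bounded by $C\|r\|_\lambda$. Set
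\[
\mu:=\lambda-|\zeta|,\qquad \delta_\tau:=\mu-L\tau|\eta|,\qquad [G]:=\sup_{\mathcal P_\lambda}\,(\mu\delta_1)^{1/2}|\nabla_\zeta G| .
\]
Cauchy's estimate in $\zeta$ gives
\[
|\nabla_\zeta F_0|\leq C\|r\|_\lambda\Big(\frac1\mu+\int_0^1\frac{|\eta|}{\delta_\tau}\,d\tau\Big)=C\|r\|_\lambda\Big(\frac1\mu+\frac1L\log\frac{\mu}{\delta_1}\Big).
\]
Since $\delta_1\leq\mu\leq1$, it follows that $[F_0]\leq C\|r\|_\lambda$.

If $|\zeta'-\zeta|\leq\delta_\tau/2$, then $|\mathcal B\nabla_\zeta G|(\zeta',\tau\eta)\leq2C_1[G](\mu\delta_\tau)^{-1/2}$. Using Cauchy's estimate once more,
\begin{align*}
|\nabla_\zeta\mathcal TG|&\leq C[G]\mu^{-1/2}\int_0^1|\eta|\,\delta_\tau^{-3/2}d\tau\leq\frac CL[G](\mu\delta_1)^{-1/2},\\
|\mathcal TG|&\leq C[G]\mu^{-1/2}\int_0^1|\eta|\,\delta_\tau^{-1/2}d\tau\leq\frac CL[G].
\end{align*}
Fix $L$ so that $[\mathcal TG]\leq\frac12[G]$. Then $\sum_{j\geq0}\mathcal T^jF_0$ converges uniformly on $\mathcal P_\lambda$, and its sum is bounded by $C\|r\|_\lambda$. The germ
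\[
F-\sum_{j<k}\mathcal T^jF_0=\mathcal T^kF
\]
vanishes to order $k$ in $\eta$, for every $k$. Hence the sum of the series extends $F$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{field_estimate}]
Claim \ref{normal} is uniform in $y\in D$. Taking $\zeta=0$, we obtain
\[
|\partial^\alpha\E|\leq C\|r\|_\lambda\,\alpha!\,(CL/\lambda)^{|\alpha|}\quad\text{in }D.
\]
Since $\partial D$ is smooth and $\E$ is continuous on $\overline D$, the function $\E$ is real-analytic on $\overline D$. By Vitali's theorem, the extension and the bound of Claim \ref{normal} pass to the points $y\in\partial D$. This proves the estimate.

For $y\in D$ and $(\zeta,\eta)\in\mathcal P_\lambda$, the value $\E^y(\zeta,\eta)$ is a locally uniform limit of holomorphic functions of $(w,r)$. These evaluations determine the norm of $\A_\lambda$, and the map $(w,r)\mapsto\E$ is locally bounded. Therefore it is holomorphic.
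\end{proof}

\section{Proof of Theorem \ref{propagation}: Propagation of analytic regularity}\label{section_propagation}
We solve \eqref{fixed} by Proposition \ref{CK}, and then we return to the original variables. The constant $L$ is fixed by Proposition \ref{field_estimate}.

\subsection{Solution on the fixed domain}
For small $\lambda_1>0$, set
\[
\mathcal V_\lambda:=\{v\in\C^d:\operatorname{dist}(v,\overline B_R)<\lambda_1+\lambda\}.
\]
We choose $\lambda_1$ so that $(\phi_0,a_0)$ is holomorphic near $\overline D\times\overline{\mathcal V}_{\lambda_1}$, and we apply Lemma \ref{functionals} with $\mathcal V=\mathcal V_0$. Next, we choose $\lambda_0\leq\min\{\lambda_*,\lambda_1\}$ so small that $\phi_0,a_0\in\A_{\lambda_0}(H^\infty(\mathcal V_{\lambda_0}))$, and that all the values $(\phi_0^y,a_0^y)(\zeta,\eta)$ on $\mathcal P_{\lambda_0}$ lie within $\varepsilon_1/2$ of $\mathcal K$. Our unknown is
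\[
X=(w,\Phi-\phi_0,A-a_0)\in\mathcal X_\lambda:=\A^1_\lambda\times\A_\lambda(H^\infty(\mathcal V_\lambda))^2 .
\]
We close the system \eqref{fixed} by setting, for each $y$,
\begin{equation}\label{closure}
u:=\mathcal U(\Phi,A),\qquad r:=\mathcal M(\Phi,A)^n\,\mathcal R(\Phi,A).
\end{equation}
Since $n$ is a nonnegative integer, $r$ is a holomorphic function of $(\Phi,A)$. This is the only use of that hypothesis.

\begin{claim}\label{solve}
For some $T>0$, the system \eqref{fixed}, \eqref{closure} has a real-valued solution with $(w,\Phi,A)(0)=(0,\phi_0,a_0)$, which is analytic near $[0,T]\times\overline D\times\overline B_R$. It satisfies
\begin{equation}\label{max_conserved}
\max_{|v|\leq R}\Phi(t,y,v)=m_0(y)
\end{equation}
for $y$ in a neighborhood of $\overline D$.
\end{claim}

\begin{proof}
Write the system as $\dot X=\mathcal F(X)$. Let $\lambda<\lambda'\leq\lambda_0$ and $\|X\|_{\lambda'}<2\varepsilon$, where $\varepsilon$ is small compared with $\varepsilon_*$ and $\varepsilon_1$. By Lemma \ref{functionals} and Proposition \ref{field_estimate}, the functions $u$, $r$, $J^{-1}$ and $\E[w,r]$ are bounded in $\A_{\lambda'}$, uniformly in $\lambda'$, and they depend holomorphically on $X$.

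Each remaining factor in $\mathcal F(X)$ involves at most one derivative. By \eqref{cauchy} and Cauchy's estimate in $v$,
\[
\|u\|_{1,\lambda}+\|\nabla_{y,v}\Phi\|_\lambda+\|\nabla_{y,v}A\|_\lambda\leq\frac{C}{\lambda'-\lambda}.
\]
Thus Proposition \ref{CK} applies, and it gives a solution which is holomorphic in $t$ with values in $\mathcal X_{\lambda_0/2}$. The solution is real for real arguments, by uniqueness.

At $v=u$, both $v-u$ and $\nabla_v\Phi$ vanish. Hence \eqref{fixed} gives $\frac{d}{dt}\Phi(t,y,u(t,y))=0$ on $\overline D$. This identity and $\nabla_v\Phi(t,y,u)=0$ extend analytically to a neighborhood of $\overline D$, where $\Phi$ is still concave in $v$. This proves \eqref{max_conserved}.
\end{proof}

\subsection{Proof of Theorem \ref{propagation}}
\begin{proof}
For small $T$, the map $\psi(t,\cdot)$ is an analytic diffeomorphism on a neighborhood of $\overline D$. Define $(\phi,a)(t,\psi(t,y),v):=(\Phi,A)(t,y,v)$ on a small neighborhood $\mathcal O$ of
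\[
\{(t,\psi(t,y),v):0\leq t\leq T,\ y\in\overline D,\ |v|\leq R\}.
\]
We have $A>0$, and $\Phi<0$ for $|v|=R$. Together with \eqref{max_conserved}, this shows that $\{\phi\geq0,\ 0\leq t\leq T\}$ is compact, and that its projection at time $t$ is $\psi(t,\overline D)$. At a zero of $\Phi$, either $\nabla_v\Phi\neq0$, or else $v=u$ and $\nabla_y\Phi=\nabla m_0\neq0$. Hence $\nabla_{x,v}\phi\neq0$ on $\{\phi=0\}$.

Let $f=a\chi_\kappa(\phi)$. By Lemma \ref{functionals}, its density satisfies $\rho(t,\psi(t,y))=r(t,y)$ for $y\in D$, and it vanishes outside $\psi(t,\overline D)$. In particular, $\rho$ is bounded. By \eqref{field}, the field $E=\sigma K*\rho$ agrees on $\psi(t,\overline D)$ with the analytic function $\widetilde E:=\sigma\E\circ\psi^{-1}$.

The chain rule turns \eqref{fixed} into
\[
(\partial_t+v\cdot\nabla_x+\widetilde E\cdot\nabla_v)(\phi,a)=0,
\]
and this identity holds near the support of $f$, by analytic continuation. The vector field is smooth and divergence free. Approximating $\chi_\kappa$ by smooth functions, we find that $f$ solves the same transport equation in the sense of distributions. Finally, $\widetilde Ef=Ef$, since the two continuous fields agree on the support of $f$. Therefore $f$ solves \eqref{VP}. The analytic extensions of $\rho$ and $E$ are $r\circ\psi^{-1}$ and $\widetilde E$.
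\end{proof}

\section{Proof of Theorem \ref{loss}: Loss of regularity}\label{section_loss}
The field has a singularity at the fold whose coefficient never changes sign. We show that, over a time comparable to the spatial scale, this singularity is transferred to the boundary.

In both cases $n>0$, and we may assume that $s>4$. By interpolation, the derivatives of $\phi$ in $(x,v)$ up to order four are then continuous in $(t,x,v)$. We translate and rotate so that $x_0=0$ and $\nabla_x\phi(0,0,v_0)$ is a negative multiple of $e_1$. Write $x=(x_1,x')$ and $v=(v_1,v')$. Near $(t,x,v)=(0,0,v_0)$,
\[
\phi=c\,\big(h(t,x',v)-x_1\big),
\]
where $h$ is bounded in $\Hol^s$, and $c$ is bounded in $\Hol^{s-1}$ and bounded below by a positive constant. At the base point, $\nabla_{x',v}h=0$, and $Q:=-\frac12\nabla_v^2h$ is positive definite.

Let $H(t,x')$ be the maximum of $h(t,x',\cdot)$ near $v_0$, and let $u(t)$ be the point where it is attained for $x'=0$. Set
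\[
x_t:=H(t,0)e_1,\qquad \ell_t:=\big(-1,\nabla_{x'}H(t,0)\big).
\]
These quantities are continuous in $t$, and $\ell_0=-e_1$. All the estimates below are uniform for small $t\geq0$.

\subsection{The field near a fold}
\begin{claim}\label{expansion}
The field $E(t,\cdot)$ is Lipschitz near the origin. Moreover, for some $\delta>0$,
\begin{equation}\label{field_expansion}
E(t,x_t+z)=G_t(z)+\beta(t)\,(\ell_t\cdot z)_+^{n+1}\,\ell_t+O(|z|^{n+1+\delta}),
\end{equation}
where $G_t$ is bounded in $\Hol^{s}$ near the origin, and $\sigma\beta(t)$ lies between two positive constants.
\end{claim}

\begin{proof}
Let $\rho_1$ be the density due to the velocities in a small fixed ball around $v_0$. Lemma \ref{morse}, applied to $h-x_1$ with amplitude $ac^\kappa$, gives near the origin
\[
\rho_1=\big(H(t,x')-x_1\big)_+^n\,b(t,x),
\]
where $b$ is bounded in $C^{0,1/2}$ and bounded below by a positive constant.

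If the fold is exposed, then $\rho=\rho_1$ near the origin, by compactness. If it is covered, then $\rho-\rho_1$ is the volume of a set of velocities whose boundary is a regular level set of $\phi(t,x,\cdot)$. By the implicit function theorem and a partition of unity, $\rho-\rho_1$ is then bounded in $\Hol^s$ near the origin. In both cases, $\rho$ is globally bounded and is H\"older continuous near the origin. The Lipschitz bound follows from the Schauder estimates.

Choose $0<\delta\leq\min\{n,\frac12\}$ such that $n+\delta$ is not an integer. Since $H(t,x')-x_1=\ell_t\cdot z+O(|z|^2)$ at $x=x_t+z$, we have
\[
\rho_1(t,x_t+z)=b(t,x_t)(\ell_t\cdot z)_+^n+O(|z|^{n+\delta}).
\]
We multiply each of these terms by a fixed smooth cutoff. Lemma \ref{pointwise} shows that the field of the remainder is a polynomial up to $O(|z|^{n+1+\delta})$. Next, the vector field
\[
\beta(t)(\ell_t\cdot z)_+^{n+1}\ell_t,\qquad \beta(t):=\frac{\sigma\, b(t,x_t)}{(n+1)|\ell_t|^2},
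\]
is a gradient with divergence $\sigma b(t,x_t)(\ell_t\cdot z)_+^n$. Hence it differs from the field of the leading term by a bounded harmonic function near $z=0$. The rest of the density is globally bounded and is bounded in $\Hol^s$ near the origin, so its field is bounded in $\Hol^s$ there. Adding these contributions gives \eqref{field_expansion}.
\end{proof}

\subsection{The motion of the fold}
\begin{claim}\label{motion}
The function $h$ is differentiable in $t$, and
\begin{equation}\label{kinematic}
\partial_th=v_1-v'\cdot\nabla_{x'}h-E(t,h,x')\cdot\nabla_vh .
\end{equation}
Moreover, $|H(t,0)|+|u(t)-v_0|\leq Ct$.
\end{claim}

\begin{proof}
The characteristic flow consists of homeomorphisms which transport the support of $f$. It therefore transports the boundary $\{\phi(t)=0\}$ of the support. Thus $X_1(t)=h(t,X'(t),V(t))$ along the characteristics which start on this hypersurface. The characteristics are $C^1$, and $\nabla_{x',v}h$ is continuous. Taking difference quotients gives \eqref{kinematic}.

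By Claim \ref{expansion}, the right-hand side of \eqref{kinematic} is bounded and Lipschitz in $v$. Hence
\[
|h(t)-h(0)|+|\nabla_vh(t)-\nabla_vh(0)|\leq Ct .
\]
The last assertion follows from the uniform concavity of $h$ in $v$.
\end{proof}

\subsection{Proof of Theorem \ref{loss}}
\begin{proof}
In each case we find a function $Y(t,p)$ of a real variable $p$ near $0$, bounded in $\Hol^s$, such that
\begin{equation}\label{blowup}
\partial_tY(t,r\tau)=S(t,r\tau)+\beta(t)\,r^\theta\big(g(\tau)+O(\varepsilon)+o(1)\big),\qquad 0\leq t\leq\varepsilon r .
\end{equation}
Here $S(t,\cdot)$ is bounded in $\Hol^{s-1}$, the function $g$ is not a polynomial, and $0<\varepsilon<1$. The errors are uniform for bounded $\tau$, and $o(1)$ refers to the limit $r\to0$.

\emph{Case (a).} Let $Y(t,p)=h(t,0,v_0+pe_1)$. In \eqref{kinematic}, the field is evaluated at $x_t+z$ with $z=(h-H)e_1$, so that $\ell_t\cdot z=H-h\geq0$. Set
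\[
S:=v_1-v'\cdot\nabla_{x'}h-G_t\big((h-H)e_1\big)\cdot\nabla_vh .
\]
For $v=v_0+r\tau e_1$ and $t\leq\varepsilon r$, Claim \ref{motion} gives $v-u(t)=r(\tau e_1+O(\varepsilon))$. By Taylor's formula at $u(t)$,
\[
H-h=r^2\big(Q_{11}\tau^2+O(\varepsilon)+o(1)\big),\qquad \nabla_vh=-2r\big(\tau Qe_1+O(\varepsilon)+o(1)\big).
\]
The remainder in \eqref{field_expansion} contributes $O(r^{2n+3+2\delta})$ to \eqref{kinematic}. We obtain \eqref{blowup} with
\[
\theta=2n+3,\qquad g(\tau)=-2Q_{11}^{n+2}\,|\tau|^{2n+2}\tau .
\]
This function is not a polynomial, because $n$ is not an integer.

\emph{Case (b).} The set $\{v\neq v_0:\phi(0,0,v)\geq0\}$ is compact and not empty. Let $v_*$ maximize $v_1$ on it. Then $\nabla_v\phi(0,0,v_*)$ is a nonzero multiple of $e_1$. Near $(0,0,v_*)$, the boundary is therefore a graph $v_1=k(t,x,v')$, where $k$ is bounded in $\Hol^s$ and $\nabla_{v'}k(0,0,v_*')=0$. As in Claim \ref{motion},
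\[
\partial_tk=-(k,v')\cdot\nabla_xk+E(t,x)\cdot(1,-\nabla_{v'}k).
\]
Let $Y(t,p)=k(t,pe_1,v_*')$, and let $S$ be the right-hand side with $E(t,x)$ replaced by $G_t(x-x_t)$. At $x=r\tau e_1$ and for $t\leq\varepsilon r$, we have
\[
\ell_t\cdot(x-x_t)=H(t,0)-r\tau=r(-\tau+O(\varepsilon)),\qquad \ell_t\cdot(1,-\nabla_{v'}k)=-1+o(1).
\]
We obtain \eqref{blowup} with $\theta=n+1$ and $g(\tau)=-(-\tau)_+^{n+1}$.

\emph{Conclusion.} Since $g$ is not a polynomial, there is a finite sum $\Lambda F=\sum_jc_jF(\tau_j)$ which vanishes on the polynomials of degree at most $s$ and satisfies $\Lambda g=1$. By Taylor's formula,
\[
|\Lambda(F(r\,\cdot))|\leq Cr^p\|F\|_{\Hol^p}\qquad(0<p\leq s).
\]
Apply $\Lambda$ to \eqref{blowup} and integrate over $0\leq t\leq\varepsilon r$. The terms containing $Y$ and $S$ are $O(r^s)$, so
\[
r^\theta\Big|\int_0^{\varepsilon r}\beta(t)\big(1+O(\varepsilon)+o(1)\big)\,dt\Big|\leq Cr^s .
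\]
Recall that $\beta$ has constant sign and is bounded away from zero. For a fixed small $\varepsilon$ and all small $r$, the left-hand side is therefore at least $c\varepsilon r^{\theta+1}$. Letting $r\to0$ gives $s\leq\theta+1$. This is $s\leq2n+4$ in case (a), and $s\leq\frac d2+2$ in case (b).
\end{proof}

\section{Regularity of patches}\label{section_patches}
We now apply the two previous theorems with $\kappa=0$, $a=1$ and $n=d/2$.

\begin{proof}[Proof of Theorem \ref{patches}]
(i) By Theorem \ref{propagation}, it suffices to find an admissible defining function for $\Omega_0$. Let $\mathcal Q=\overline B_R\times\overline B_R$ contain $\overline\Omega_0$ in its interior. Since $\Omega_0$ is uniformly convex, it has a smooth defining function $g$, positive inside, with negative definite Hessian on $\mathcal Q$. For example, take one minus the square of its Minkowski gauge, smoothed near the center.

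By Cartan's Theorem A for real-analytic manifolds \cite{Ca}, there are finitely many analytic functions $g_j$ on $\R^{2d}$ which vanish on $\partial\Omega_0$ and generate its ideal at every point of $\mathcal Q$. A partition of unity gives $g=\sum_jc_jg_j$ near $\mathcal Q$, with smooth coefficients $c_j$. Replace each $c_j$ by a polynomial which is close to it in $C^2(\mathcal Q)$. The resulting analytic function $\phi_0$ vanishes on $\partial\Omega_0$ and is close to $g$ in $C^2(\mathcal Q)$. Hence it is a uniformly concave defining function, and $(\phi_0,1)$ is admissible.

(ii) Near the point where $x_1$ is maximal, the boundary is a graph $x_1=h(x',v)$ with $\nabla h=0$ and $\nabla^2h$ negative definite. This point is a fold, and it is exposed because the maximum is attained only there. Since $d/2$ is not an integer, Theorem \ref{loss}(a) gives the first assertion.

For the second one, let $d=3$ and $\sigma=-1$. Consider the Thomas-Fermi star, given by the patch $\{|v|^2/2<W(|x|)\}$, where
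\[
W''+\frac2rW'=-cW_+^{3/2},\qquad W(0)>0,\qquad W'(0)=0,\qquad c=\frac{4\pi}{3}\,2^{3/2}.
\]
This is the Lane-Emden equation of index $3/2$. Its solution has a first zero $r_0$, and $W'(r_0)<0$; see \cite{BT}. The field of the patch is $\nabla W$, so the patch is steady. Its boundary is analytic where $v\neq0$.

Near $r_0$, use $\xi=\sqrt W$ as the independent variable, and let $p=W'$. Then
\[
\frac{dr}{d\xi}=\frac{2\xi}{p},\qquad \frac{dp}{d\xi}=-\frac{4\xi}{r}-\frac{2c\,\xi^4}{p}.
\]
This system is analytic near $\xi=0$, and without the last term its solution would be even. That term changes $p$ by $O(\xi^5)$ and $r$ by $O(\xi^7)$. Consequently, near $v=0$ the boundary has the form
\[
|x|=r_1(|v|^2)+|v|^7r_2(|v|^2),
\]
where $r_1$ and $r_2$ are analytic and $r_1'(0)<0$. It is therefore of class $C^{6,1}=\Hol^7$, and $x_1$ has a unique maximum on it, which is nondegenerate.

(iii) Take the two unit balls of $\R^{2d}$ centered at $(0,0)$ and $(\frac12e_1,3e_1)$. Their closures are disjoint, and $(e_1,0)$ is a fold of the first one. The fiber of the second one over $x_0=e_1$ is a ball of radius $\sqrt3/2$, so this fold is covered. Theorem \ref{loss}(b) applies.
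\end{proof}

\end{document}
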